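\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{es}{Example}
\newtheorem{remark}{Remark}
\newtheorem{Notation}{Notation}
\newcommand{\PP}{\mathbb P^1}

\begin{document}
\title[Algebraic functions with prescribed branching]{Algebraic functions with prescribed branching on every Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $C$ with the following property. On every compact Riemann surface of genus $g\geq 6$, any list of at least $Cg$ ramification profiles satisfying the Riemann--Hurwitz formula is realized by a meromorphic function with alternating or symmetric monodromy group. The bound is optimal up to the value of $C$.
\end{abstract}
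\maketitle

\section{Introduction}

A meromorphic function of degree $d$ on a compact Riemann surface $X$ of genus $g$ determines a partition of $d$, its \emph{profile}, over each branch point. If $\lambda_1,\dots,\lambda_r$ are the profiles and $\ell(\lambda)$ is the number of parts of $\lambda$, then
\begin{equation}\label{RH}
\sum_{i=1}^r\bigl(d-\ell(\lambda_i)\bigr)=2d+2g-2.
\end{equation}
A list of partitions of $d$, different from $(1,\dots,1)$ and satisfying (\ref{RH}), is called a \emph{branch datum} of degree $d$ and genus $g$. This paper is about the question of which branch data occur on a \emph{given} surface $X$.

For the general surface the question goes back to Zariski \cite{Z}. He counted moduli to get the necessary condition $r\geq 3g$ for $g\geq 2$, and deduced that solvable monodromy is impossible for $g>6$. The same condition forces an indecomposable function on the general surface of genus $g>3$ to have monodromy group $A_d$ or $S_d$ (see \cite{GM}, \cite{GS}). The converse problem, deciding which data reach the general surface, was studied by Fried \cite{Fr}. Data made of $3$-cycles are treated in \cite{FKK}, \cite{Sch}, \cite{MV} and \cite{FMNP}. In particular, Magaard and V\"olklein \cite{MV} showed that for $g\geq3$ Zariski's condition is sufficient for $3$-cycles and for double transpositions.

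Less is known for an arbitrary surface. It is classical that every $X$ has simply branched functions of each degree $d\geq g+1$ (see \cite{Fu}). Artebani and Pirola \cite{AP} proved that every $X$ of positive genus has functions with monodromy $A_d$ for $d\geq 12g+4$. Their functions have odd ramification indices, which are prescribed only at the poles. They can be deformed to functions with $3$-cycles, but it is pointed out in \cite[Remark 2]{AP} that keeping the conformal structure fixed during the deformation is a real difficulty.

Even if $X$ is allowed to vary, not every branch datum occurs. This is the Hurwitz existence problem (see the survey \cite{Pe}). Among the known cases are $d\neq4$ and $2g\geq d-1$ \cite{EKS}, $g=0$ and $r\geq d$ \cite{Ba}, and, by recent work of Song, Wen and Zhang \cite{SWZ}, prime $d$.

We prove a converse to Zariski's condition, up to a constant factor, for all branch data and all surfaces.

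\begin{teo}\label{main}
There is an absolute constant $C$ with the following property. Let $X$ be any compact Riemann surface of genus $g\geq 6$, and let $(\lambda_1,\dots,\lambda_r)$ be any branch datum of genus $g$ and degree $d$ with
$$r\geq Cg.$$
Then there is a meromorphic function $f$ on $X$ with this branch datum. Its monodromy group is $A_d$ if all the numbers $d-\ell(\lambda_i)$ are even, and $S_d$ otherwise. Moreover, near $f$ the functions on $X$ with the same datum form a complex manifold of dimension $r-3g+3$.
\end{teo}

There is no restriction on the partitions, and $d$ may be arbitrarily large compared with $r$. In particular, the theorem also solves the Hurwitz existence problem in this range. We do not compute $C$; the value given by our proof is very large, and it cannot be smaller than $4$. In genus $2\leq g\leq5$ we get the result only for some data (see the remarks in section 6).

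The proof goes as follows. We call a function regular if moving its branch points moves $X$ in all directions. In section 3 we observe that rational tails attached to a regular function can be smoothed without changing $X$. The use of admissible coverings in these questions comes from \cite{AP} and \cite{MV}.

Section 4 passes from the general surface to every surface. A family of coverings with general moduli has limits over any given $X$, and a dimension count gives a limit in which at most $6g-6$ branch points are lost. If enough of the surviving ones are \emph{pure}, that is, have a single ramification point above them, we split them so that the resulting Schiffer variations cancel. This makes the limit regular, and then we can smooth it.

The argument needs one covering to start from. In section 5 we construct it by writing $d$ as a sum of three or four primes and gluing rational functions of these degrees.

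An arbitrary datum need not have any pure branch point. In section 6 we create them by moving the unwanted ramification points onto rational tails, and this ends the proof. Section 7 contains a short proof of the case of the prime degree theorem that we use.

\section{Preliminaries and Notation}

\begin{Notation}
The \emph{defect} of a partition $\lambda$ of $d$ is $v(\lambda)=d-\ell(\lambda)$. Its \emph{support} is the sum of its parts larger than $1$, and is at most $2v(\lambda)$. By adding or deleting parts equal to $1$, we regard $\lambda$ as a partition of any integer not smaller than its support. It is \emph{pure} if exactly one part is larger than $1$; that part is its \emph{length}. Partitions of defect zero may appear in our lists, and impose no branching.
\end{Notation}

A datum is \emph{realizable} if it occurs on some Riemann surface. By Riemann's existence theorem, this means that there are permutations of the given cycle types, with product $1$, generating a transitive group. The branch points can then be placed anywhere. We use three known existence results.

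\begin{Lemma}\label{known}\
\begin{enumerate}
\item[a)] A datum of degree $d$ and any genus $g\geq0$ containing the partition $(d)$ is realizable.
\item[b)] Let $\alpha,\beta$ be partitions of $d$ and $c_1,\dots,c_l$ be pure partitions, with $l\geq\ell(\beta)$ and $\sum v(c_i)=\ell(\alpha)+\ell(\beta)-2$. Then $(\alpha,\beta,c_1,\dots,c_l)$ is a realizable datum of genus $0$.
\item[c)] Three partitions of an odd prime $p$, with $p+2$ parts in all, form a realizable datum of genus $0$.
\end{enumerate}
\end{Lemma}

Part a) is \cite{Th} in genus $0$ and \cite[Proposition 5.2]{EKS} in general. For b), Song and Xu \cite[Theorem 1.1]{SX}, extending \cite{Bo}, prove that the datum is realizable if and only if $\max v(c_i)<d/\delta$, where $\delta$ is the greatest common divisor of the parts of $\alpha$ and $\beta$. Our hypothesis gives $\max v(c_i)<\ell(\alpha)\leq d/\delta$. Part c) is contained in \cite{SWZ}; see also section 7.

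For $O\subset\{1,\dots,d\}$, let $A(O)$ be the group of even permutations which fix every point outside $O$.

\begin{Lemma}\label{groups}\
\begin{enumerate}
\item[a)] If $O$ and $O'$ meet and have at least three elements each, then $A(O)$ and $A(O')$ generate $A(O\cup O')$.
\item[b)] A primitive subgroup of $S_d$ containing a $3$-cycle contains $A_d$.
\item[c)] If two nontrivial cycles move the sets $O$ and $O'$, and $|O\cap O'|=1$, then the group they generate contains $A(O\cup O')$.
\item[d)] Let $G\subset S_d$ be transitive. Suppose that a subgroup $H\subset G$ preserves a set $O$ with $|O|>d/2$ and $|O|\geq5$, and induces all even permutations of $O$. Then $G\supset A_d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Parts a) and b) are classical. In c), the commutator is a $3$-cycle moving one point of each of $O\cap O'$, $O\setminus O'$ and $O'\setminus O$. Apply a) to its conjugates by the powers of the two cycles. In d), we have $|H|>(d-|O|)!$, so the kernel of the action of $H$ on the complement of $O$ is not trivial. It is normalized by $A(O)$, hence contains it. The translates of $O$ meet pairwise, and a) applies.
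\end{proof}

Let $f:X\to\PP$ have $r$ branch points, with $X$ of genus $g\geq2$. Moving the branch points gives a holomorphic map from an open subset of $(\PP)^r$ to the Teichm\"uller space.

\begin{defin}
The function $f$ is \emph{regular} if this map is a submersion at the point given by $f$. It is \emph{full} if its monodromy group contains $A_d$. A datum of genus $g\geq2$ is \emph{universal} if it is realized by a regular full function on every Riemann surface of genus $g$.
\end{defin}

Near a regular function, the functions on $X$ with the same datum form a manifold of dimension $r-(3g-3)$. So Theorem \ref{main} follows if we prove that all data with $g\geq6$ and $r\geq Cg$ are universal.

\section{Smoothing with fixed conformal structure}

Let $y:Y\to T$ be an admissible covering of a stable $r$-pointed rational curve, with $Y$ of arithmetic genus $g\geq2$ (see \cite{HM}). If $Y$ has a smooth component $X$ of genus $g$, we call $X$ the \emph{main component} and write $f_0:X\to T_0$ for the restriction of $y$. The rest of $Y$ then consists of trees of rational curves.

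A \emph{topological smoothing} of $y$ is obtained by removing neighbourhoods of the nodes of $T$ and $Y$ and gluing the boundary circles compatibly with $y$. If $y$ is a limit of coverings in an irreducible Hurwitz space, one of its topological smoothings has the type of those coverings.

\begin{Lemma}\label{smooth}
If $f_0$ is regular, then every topological smoothing of $y$ is realized by a regular function on $X$.
\end{Lemma}
\begin{proof}
The branch points of $f_0$ are marked points or nodes of $T$. Moving their positions $b$ on $T_0$ therefore deforms $y$. At the same time, smooth the nodes in the usual way. Let $m$ be a common multiple of the ramification indices at the nodes of $Y$. Replace a node $\xi\eta=0$ of $T$ by $\xi\eta=\tau^m$, and a node $wz=0$ of index $m_i$ above it by $wz=\varepsilon_i\tau^{m/m_i}$. The $m_i$-th roots of unity $\varepsilon_i$ select the topological smoothing.

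The stable models of these curves form a holomorphic family of smooth curves of genus $g$. Let $\Phi(b,\tau)$ be the corresponding map to the Teichm\"uller space. By hypothesis, $\partial\Phi/\partial b$ is surjective at the initial point. By the implicit function theorem, for small $\tau\neq0$ there is a $b$ at which $\Phi(b,\tau)=[X]$ and $\partial\Phi/\partial b$ is still surjective.
\end{proof}

We use this to simplify branch data. Divide a datum $\Lambda$ of degree $d$ into two lists $\Lambda_0$ and $\Lambda_1$, the second with at least two members, and let $\nu$ be a partition of $d$. Suppose that we are given:
\begin{itemize}
\item a covering $W\to\PP$ of degree $d$ with profiles $(\Lambda_1,\nu)$, where $W$ is a disjoint union of rational curves;
\item rational functions $U_1,\dots,U_x$, with $x\geq0$, called \emph{tails}. Each tail has one profile for each member of $(\Lambda_0,\nu)$, made of parts of that member, and no other branching. No part is used twice.
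\end{itemize}
The unused parts of $(\Lambda_0,\nu)$ form a list $\Lambda'$ of partitions of $d'=d-\sum\deg U_j$. Each part of $\nu$ joins a component of $W$ either to a tail or to $\Lambda'$.

\begin{defin}
We say that $\Lambda$ \emph{reduces} to $\Lambda'$ if the graph obtained in this way is a tree.
\end{defin}

In this case (\ref{RH}) shows that $\Lambda'$ is a datum of the same genus as $\Lambda$.

\begin{Lemma}\label{reduce}
Suppose that $\Lambda$ reduces to $\Lambda'$, with $d'>d/2$ and $d'\geq5$. If $\Lambda'$ is universal, so is $\Lambda$.
\end{Lemma}
\begin{proof}
Given $X$, take a regular full function on $X$ with datum $\Lambda'$. Move the branch points of the tails so that $X\sqcup U_1\sqcup\dots\sqcup U_x$ becomes a covering of $\PP$ with profiles $(\Lambda_0,\nu)$. Gluing it to $W$ along the fibres of type $\nu$ gives an admissible covering with main component $X$. Lemma \ref{smooth} gives a regular function on $X$ with datum $\Lambda$, and it is full by Lemma \ref{groups} d).
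\end{proof}

\begin{es}[Fusion]
Let $\lambda,\mu$ be members of $\Lambda$ with $v(\lambda)+v(\mu)<d$. Suppose that $v(\mu)\leq v(\lambda)$ or that $\mu$ is pure. Let $\lambda*\mu$ be obtained from $\lambda$ by replacing its $v(\mu)+1$ largest parts by their sum $M$. Then
$$v(\lambda*\mu)=v(\lambda)+v(\mu).$$
The support of $\mu$ is at most $M$: this is clear if $\mu$ is pure, and otherwise $M\geq 2v(\mu)+1$. By Lemma \ref{known} a), there is a polynomial of degree $M$ whose finite profiles are $\mu$ and the replaced parts. Let $W$ consist of this polynomial and of the maps $z^e$ for the other parts $e$ of $\lambda$. We see that $\Lambda$ reduces, without tails, to the datum with $\lambda*\mu$ in place of $\lambda,\mu$. Also, a permutation of type $\lambda*\mu$ is a product of permutations of types $\lambda$ and $\mu$.

Repeating this, we can \emph{fuse} any family of total defect less than $d$ into one partition with the same defect. The fusion of two pure partitions is pure.
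\end{es}

\section{From the general surface to every surface}

We first show that splitting pure branch points produces regular functions.

\begin{Lemma}\label{split}
Let $y$ be an admissible covering, possibly smooth, with main component $X$. Let $x_1,\dots,x_{4g-2}\in X$ be distinct points over marked points of $T$, each the only ramification point in its fibre. Suppose that $x_j$ has index $a_j+b_j+1$, with $a_j,b_j\geq1$. Then each $x_j$ can be split into two nearby ramification points, of indices $a_j+1$ and $b_j+1$ and with distinct images, so that the new main component is isomorphic to $X$ and the new function on it is regular.
\end{Lemma}
\begin{proof}
Fix $j$, omit it from the notation and put $e=a+b+1$. In a local coordinate at $x$ the map is $\zeta^e$. Define a polynomial $h_s$ by
$$h_s'(w)=e(w-bs)^a(w+as)^b,\qquad h_s(0)=0.$$
We have $h_s(w)=s^eh_1(w/s)$. For $s\neq0$ the two critical values are distinct, since $h_1'$ has constant sign between its zeros. Moreover
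$$h_s(w)=w^e-\kappa s^2w^{e-2}+O(s^3),\qquad \kappa=\frac{e(e-1)ab}{2(e-2)}\neq0.$$
For small $s$, remove a disc around $x$ and glue in a disc of the $w$-plane by $\zeta=h_s(w)^{1/e}$. This splits $x$ as required, and leaves the rest of $Y$ unchanged.

Do this at all the points $x_j$, with parameters $s=(s_j)$. The new main component depends holomorphically on the coefficients of the polynomials. Up to a nonzero constant, its derivative with respect to the coefficient of $w^{e_j-2}$ is the Schiffer variation $\theta_j\in H^1(X,T_X)$, represented by $\zeta^{-1}\partial_\zeta$ at $x_j$. So, in a chart of the Teichm\"uller space centred at $X$, it is the point
$$\Phi(s)=\sum_j k_js_j^2\,\theta_j+O(|s|^3),\qquad k_j\neq0.$$

By Serre duality, $\theta_j$ is the evaluation of quadratic differentials at $x_j$. A nonzero quadratic differential has $4g-4$ zeros, so any $4g-3$ of the $\theta_j$ span $H^1(X,T_X)$. Hence there is a linear relation among the $\theta_j$ with no zero coefficient. That is, the quadratic part of $\Phi$ vanishes at a point $s^0$ with no zero coordinate, and it is a submersion there.

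Apply the implicit function theorem to the holomorphic map $\epsilon^{-2}\Phi(\epsilon s)$ at $(\epsilon,s)=(0,s^0)$. We get arbitrarily small points with no zero coordinate at which $\Phi$ vanishes and is a submersion. Near such a point $\Phi$ factors through the positions of the branch points, so the function is regular.
\end{proof}

Next we find a limit over a given surface which loses few branch points.

\begin{Lemma}\label{limit}
Let $\mathcal H$ be an irreducible component of a Hurwitz space of coverings of genus $g\geq2$ with $r$ ordered branch points, modulo $PGL_2$. Suppose that $\mathcal H$ dominates $\mathcal M_g$. Then, for every $X$ of genus $g$, the closure of $\mathcal H$ contains an admissible covering with main component $X$ such that at least $r-(6g-6)$ marked points lie on $T_0$ and are branch points of $f_0$.
\end{Lemma}
\begin{proof}
The closure of $\mathcal H$ in the space of admissible coverings is complete, irreducible and of dimension $r-3$. Let $\mathcal H^\circ$ be the open subset where the stable model of $Y$ is smooth. It is proper and surjective over $\mathcal M_g$.

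For $y\in\mathcal H^\circ$, take the ramification divisor of $y$ over the marked points, and push it to the main component by contracting the rational trees. This defines a proper morphism $\rho$ from $\mathcal H^\circ$ to the moduli space of pairs $(X,R)$, with $R$ an effective divisor of degree $2d+2g-2$ on $X$.

The fibres of $\rho$ on $\mathcal H$ are finite. Indeed, $R\sim K_X+2L$ leaves finitely many choices for $L=f^*\mathcal O(1)$. The Wronskian map from the Grassmannian of pencils in $|L|$ to $|K_X+2L|$ is finite, because it is an everywhere defined linear projection of the Pl\"ucker embedding. Thus $\rho(\mathcal H^\circ)$ is irreducible of dimension $r-3$, and its fibre over any $[X]\in\mathcal M_g$ has dimension at least $r-3g$.

For $y$ over $[X]$, let $B_y\subset T_0$ consist of the nodes of $T$ on $T_0$ and of the marked points which are branch points of $f_0$. Then $f_0$ is unramified outside $B_y$, and the divisor $\rho(y)$ is supported on $f_0^{-1}(B_y)$. Sets of $k$ points of $\PP$ depend on $k-3$ moduli. For each set there are finitely many coverings of degree at most $d$ unramified outside it, and on each covering finitely many effective divisors of our degree supported above it. So the coverings $y$ with $|B_y|\leq k$ have an image under $\rho$ of dimension at most $k-3$. It follows that $|B_y|\geq r-3g+3$ for some $y$ over $[X]$.

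Suppose that this $B_y$ consists of $k_1$ marked points and $k_2$ nodes. By stability there are at least two marked points beyond each node, so $k_1+2k_2\leq r$. Therefore $k_1\geq2|B_y|-r\geq r-6g+6$.
\end{proof}

\begin{prop}\label{crit}
Let $\Lambda$ be a datum of genus $g\geq2$, and let $\Lambda^\flat$ be obtained from it by fusing $14g-10$ disjoint pairs of pure partitions. If $\Lambda^\flat$ is realized by a full function on some Riemann surface, then $\Lambda$ is universal.
\end{prop}
\begin{proof}
Start from a full realization of $\Lambda^\flat$, and undo $4g-2$ of the fusions by Lemma \ref{split}. Splitting can only enlarge the monodromy group, so we get a regular full function. Its Hurwitz component $\mathcal H$ dominates $\mathcal M_g$, and $10g-8$ pairs are still fused.

Now let $X$ be arbitrary, and take the covering $y$ of Lemma \ref{limit}. At least $4g-2$ of the fused branch points are branch points of $f_0$. They are pure, so their ramification points lie on $X$. Split $4g-2$ of them by Lemma \ref{split}, making the function on $X$ regular. Then apply Lemma \ref{smooth}, with the gluing at the nodes which exhibits $y$ as a limit of $\mathcal H$. We get a regular function on $X$. It is full, since topologically it is a member of $\mathcal H$ with some branch points split.

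Finally, undo the remaining fusions as in the proof of Lemma \ref{reduce}.
\end{proof}

\section{Constructing coverings with large monodromy}

\begin{prop}\label{pure}
There is an absolute constant $d_0$ with the following property. Let $\Lambda$ be a datum of genus $g$ and degree $d\geq d_0$, containing $30g$ pure partitions of total defect $V\leq d/10$. Suppose that one of these conditions holds:
\begin{enumerate}
\item[a)] $g\geq2$, and the rest of $\Lambda$ consists of $(d)$ and one partition $\beta$;
\item[b)] $g\geq6$, and the rest of $\Lambda$ consists of three partitions $\mu_1,\mu_2,\mu_3$, each with at least $V$ parts.
\end{enumerate}
Then $\Lambda$ is universal.
\end{prop}

\begin{proof}
Fusing $14g-10$ pairs turns the $30g$ pure partitions into $16g+10$. By Proposition \ref{crit}, it is enough to give a full realization of the resulting datum $\Lambda^\flat$. Set aside $2$ of these pure partitions in case a), and $66$ in case b), and call them \emph{auxiliary}. The others form a family $\mathcal P$ with at least $2g+2$ members. Let $V_{\mathcal P}$ be its total defect. For $0\leq h\leq g$, put
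$$e=V_{\mathcal P}-2h+1.$$
We claim:
\begin{itemize}
\item[$(\star)$] an $e$-cycle on a set $O$ is a product of permutations of $O$ which have the types in $\mathcal P$ and generate a group containing $A(O)$.
\end{itemize}
Choose $c\in\mathcal P$ and put $e'=e-v(c)$. There are at least $2h+1$ other members, so each of them has length at most $e'$. Together with $(e')$ they form a datum of degree $e'$ and genus $h$. By Lemma \ref{known} a) they factor an $e'$-cycle. Multiplying by a cycle of type $c$ which meets it in one point gives an $e$-cycle, and $(\star)$ follows from Lemma \ref{groups} c).

\medskip
\noindent\emph{Case a).} Take $h=g-1$, and let $w=V-V_{\mathcal P}$. By (\ref{RH}), $\ell(\beta)=V-2g+1\geq w$. Replace $w$ parts of $\beta$, with sum $M$, by the two parts $M-1$ and $1$. The new partition $\beta'$ has exactly $e$ parts. Let $\sigma$ be a permutation of type $\beta'$. By Lemma \ref{known} b), applied in degree $M$, it is the product of a permutation of type $\beta$ and of two cycles of the auxiliary types.

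Let $\eta$ be an $e$-cycle on a set $O$ which meets every cycle of $\sigma$ once. Then $\eta\sigma$ is a $d$-cycle. Factoring $\eta$ by $(\star)$, we get a realization of $\Lambda^\flat$ whose group contains $A(O)$. Since $O$ contains a fixed point of $\sigma$, the sets $O$ and $\eta\sigma(O)$ meet. Lemma \ref{groups} a), applied to the successive translates of $O$, shows that the group contains $A_d$.

\medskip
\noindent\emph{Case b).} Every large odd integer $n$ is a sum of three primes, each of size $n/3+o(n)$ (see \cite{MMS}). If $d$ is even, first subtract a prime of size $d/4+o(d)$. Thus, for $d_0$ large,
$$d=p_1+\dots+p_m,\qquad m\in\{3,4\},\qquad p_j>d/5+1,$$
with $p_j$ odd primes. Take $h=g-2(m-1)$; here we use $g\geq6$. Replace $\mu_1$ by its fusion with a pure partition of length $e$. Assign $22$ auxiliary partitions to each $\mu_i$, and let $w_i$ be their total defect. Then $\ell(\mu_i)\geq w_i$, and (\ref{RH}) gives
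$$\sum_i\ell(\mu_i)=d+6-4m+\sum_iw_i.$$
Remove from $\mu_i$ its $w_i-m+2\geq20$ largest parts. Let $M_i$ be their sum, and $l_i$ the number of parts left. Then $\sum l_i=d-m$, and the parts left in $\mu_i$ are at most $a_i=M_i/20$.

We distribute these parts among the primes. Put $\vartheta_j=(p_j-1)/(d-m)>1/5$. The matrix $(l_i\vartheta_j)$ has integer row and column sums, so its entries can be rounded up or down without changing those sums. We get integers $k_{ij}\geq0$ with
$$k_{ij}<l_i\vartheta_j+1,\qquad\sum_jk_{ij}=l_i,\qquad\sum_ik_{ij}=p_j-1.$$
Order the $l_i$ parts so that, for each $k$, the sum of the first $k$ differs from $k$ times the mean by at most $a_i$. To do this, take a part not larger than the mean whenever the difference is nonnegative, and a part not smaller than the mean otherwise. Cut the sequence into consecutive groups of $k_{i1},\dots,k_{im}$ parts. The sum of the $j$-th group is at most
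$$\vartheta_j(d-M_i)+3a_i\leq\vartheta_j(d-m)=p_j-1,$$
because $(M_i-4)/5\geq3M_i/20$. So the group can be completed, by one new positive part, to a partition $\mu_{ij}$ of $p_j$. For fixed $i$, the $m$ new parts have sum $M_i$.

For each $j$, the partitions $\mu_{1j},\mu_{2j},\mu_{3j}$ have $p_j+2$ parts in all. By Lemma \ref{known} c), there are $\sigma_1,\sigma_2,\sigma_3\in S_d$ with product $1$, generating a group with orbits $O_j$ of sizes $p_j$, such that $\sigma_i$ has type $\mu_{ij}$ on $O_j$.

Apply Lemma \ref{known} b) in degree $M_i$ to the removed parts, the $m$ new parts and the $22$ auxiliary partitions. It writes $\sigma_i$ as the product of a permutation of type $\mu_i$ and of $22$ auxiliary cycles. These cycles, together with $\sigma_i$, act transitively on the union of the $m$ new cycles of $\sigma_i$, which meets every $O_j$. Hence the $\sigma_i$ and the auxiliary cycles generate a transitive group. Undoing the fusion in $\mu_1$ and applying $(\star)$, we get a realization of $\Lambda^\flat$. Its group $G$ contains some $A(O)$ with $|O|=e\geq14g-55>5$.

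Suppose that $G$ has a nontrivial system of blocks. A $3$-cycle preserves every block, so $O$ lies in one block. There are then fewer than $d/5<p_j$ blocks, and some block contains two points of $O_j$. Since $p_j$ is prime, it contains all of $O_j$. Thus the $\sigma_i$ preserve every block. So do the auxiliary cycles, since they move fewer points than a block contains. This contradicts transitivity. Therefore $G$ is primitive, and $G\supset A_d$ by Lemma \ref{groups} b).
\end{proof}

\section{Arbitrary branch data}

Let $\Lambda$ be a datum of genus $g$ and degree $d$ with $r\geq Cg$. We shall reduce it to one of the data of Proposition \ref{pure}.

\begin{Notation}
Put $A=10^4$, and order $\Lambda$ by increasing defect. Let $I_0$ be the list of the first $30g$ members. Let $I_1,\dots,I_5$ be the following consecutive lists, each with $A$ times as many members as all the earlier lists together. If $u_j$ is the total defect of $I_j$, then
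$$u_0\geq30g,\qquad u_j\geq A(u_0+\dots+u_{j-1}).$$
Since $Cg\leq r\leq2d+2g-2$, the total defect of $\Lambda$ is at most $3d$ when $C\geq6$. We can therefore fix an absolute constant $C$ so large that these lists exist and
$$u_0+\dots+u_5\leq d/A,\qquad d\geq2d_0.$$
For $1\leq j\leq5$, fuse $I_j$ into a single partition $\eta_j$ of defect $u_j$. The members of $\Lambda$ outside $I_0,\dots,I_5$ are called \emph{heavy}.

In each member of $I_0$ select one part larger than $1$. The selected parts define $30g$ pure partitions $c_i$, of total defect $V\leq u_0$. The members of $I_0$ have at most $u_0$ other parts larger than $1$. List them, and add $1$'s to get a list $e_1,\dots,e_x$ of length $x=u_1$. Then
$$N=e_1+\dots+e_x\leq2u_0+u_1\leq2u_1.$$
\end{Notation}

The next lemma moves each unselected part to a tail of its own.

\begin{Lemma}\label{purify}
Consider a datum containing $I_0$, $\eta_1$, and a further partition $\gamma$ with a part $M\geq2u_1$. Suppose that $U_1,\dots,U_x$ are rational functions with the following profiles, no part of the datum being used twice.
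\begin{itemize}
\item For the members of $I_0$, the function $U_j$ uses the part $e_j$, if $e_j>1$, and otherwise only parts equal to $1$.
\item For $\gamma$, it has one distinguished part $m_j$, not taken from $\gamma$, and otherwise uses parts of $\gamma$ other than $M$.
\item For every other member except $\eta_1$, it uses parts of that member.
\end{itemize}
If $\sum m_j<M$, then the datum reduces to the one obtained by replacing $I_0$ by the $c_i$, deleting $\eta_1$ and the used parts, and replacing $M$ by $M-\sum m_j$.
\end{Lemma}
\begin{proof}
Let $\nu$ be obtained from $\gamma$ by breaking $M$ into the $x+1$ parts $m_1,\dots,m_x$ and $M-\sum m_j$. The partition $\eta_1$ has defect $x$ and support at most $M$. By Lemma \ref{known} a), there is a polynomial of degree $M$ whose finite profiles are $\eta_1$ and these $x+1$ parts. Add the maps $z^e$ for the other parts $e$ of $\gamma$. We get a covering $W$ with profiles $(\gamma,\eta_1,\nu)$. In the associated graph the polynomial is joined once to each $U_j$ and once to the new datum, and the other components of $W$ are leaves. So the graph is a tree.
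\end{proof}

We need three kinds of tails. Each has, besides the profiles described, one pure profile of length $e$ when $e>1$.

\begin{es}\label{tails}\ \\
A)\ Take $e$ positive integers with sum $m$. By Lemma \ref{known} a), there is a polynomial $P$ with zeros of these multiplicities and just one other finite ramification point, of index $e$ (for $e=1$ take $P=z^m$). The distinguished part is its pole, of order $m$.

\smallskip\noindent
B)\ Scale $P$ so that $\pm1$ are not critical values, and take $P+1/P$, of degree $2m$. Over each of $2$ and $-2$ it has $m$ parts equal to $2$. Over $\infty$ it has the $e$ given parts and the distinguished part $m$.

\smallskip\noindent
C)\ Let $\pi:\PP\to\PP$ be the Galois covering of type $(2,3,c)$, with $c\in\{3,4,5\}$, ramified with index $c$ at $\infty$. Take $\pi(z^e+z_0)$, with $z_0$ general. Its degree is at most $60e$ and its distinguished part is $ce$. Apart from this part, the three profiles consist of at most $30e$ parts each, equal to $2$, $3$ and $c$ respectively.
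\end{es}

\begin{proof}[Proof of Theorem \ref{main}]
The tails used below have total degree less than $d/100$. Hence Lemma \ref{reduce} applies to every reduction, and the final degree is at least $d_0$ and at least $10V$. Also, the members of $I_0$ and the $\eta_j$ always have enough parts equal to $1$.

\medskip
\noindent\emph{First case: every heavy partition has at least $u_3$ parts.}

The heavy partitions, together with $\eta_4$ and $\eta_5$, have total defect between $d$ and $2d-u_3$. As long as there are at least four of them, fuse the two of smallest defect. The result has defect at most $d-u_3/2$. We end with three partitions $\alpha,\beta,\gamma$ such that
\begin{equation}\label{parts}
\ell(\alpha),\ \ell(\beta),\ \ell(\gamma)\geq u_3/2,\qquad \ell(\alpha)+\ell(\beta)+\ell(\gamma)\geq d+u_3.
\end{equation}

Let $a$ be the least integer below $20$ which occurs at least $100u_1$ times in $\alpha$, and put $a=20$ if there is none. Define $b$ and $c$ in the same way for $\beta$ and $\gamma$. Fewer than $1900u_1\leq u_2$ parts of $\alpha$ are smaller than $a$, and similarly for the others. So
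\begin{equation}\label{upper}
\ell(\alpha)\leq d/a+u_2,\qquad\ell(\beta)\leq d/b+u_2,\qquad\ell(\gamma)\leq d/c+u_2.
\end{equation}
Comparing with (\ref{parts}), we find
$$\frac1a+\frac1b+\frac1c>1.$$
Name the partitions so that $a\leq b\leq c$. We may assume $v(\gamma)\geq d/3$. This follows from (\ref{upper}) if $c\geq2$, and if $c=1$ we let $\gamma$ be the partition of largest defect.

We now choose tails $U_j$, with $e=e_j$, from Example \ref{tails}. There are five possibilities.
\begin{enumerate}
\item[1)] $a=1$ and $b<20$. Use A), with zeros given by parts $b$ of $\beta$. This takes $N$ parts of $\beta$, and $bN\leq38u_1$ parts $1$ of $\alpha$.
\item[2)] $a=b=2$ and $c<20$. Use B), with the given parts equal to $c$ and taken from $\gamma$. This takes $N$ parts of $\gamma$, and $cN\leq38u_1$ parts $2$ of each of $\alpha$ and $\beta$.
\item[3)] $a=2$, $b=3$ and $c\leq5$. Use C). This takes at most $30N\leq60u_1$ parts of each partition.
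\item[4)] $a=1$ and $b=c=20$. Exchanging $\beta$ and $\gamma$ if necessary, assume $\ell(\beta)\geq\ell(\gamma)$. By (\ref{parts}) and (\ref{upper}), $\ell(\alpha)\geq9d/10$, so $\alpha$ has at least $4d/5$ parts $1$. Use A), with zeros given by the $N$ smallest parts of $\beta$.
\item[5)] $a=b=2$ and $c=20$. By (\ref{parts}) and (\ref{upper}), $\ell(\alpha)\geq9d/20$. So the number of parts $2$ in $\alpha$ is at least $3\ell(\alpha)-d-2u_2\geq d/4$, and the same holds for $\beta$. Use B), with the $N$ smallest parts of $\gamma$.
\end{enumerate}
The $N$ smallest parts of a partition $\lambda$ have sum at most $Nd/\ell(\lambda)$. So in every case the total degree of the tails, and hence also $\sum m_j$, is at most
$$\Delta=120u_1d/\ell(\gamma)\leq d/A.$$
In particular there are enough parts $1$ in 4), and enough parts $2$ in 5).

The parts of $\gamma$ used by the tails can be taken among its $2u_2$ smallest. By (\ref{parts}), they are not among its $u_2+1$ largest. Replace $\gamma$ and $\eta_2$ by $\gamma*\eta_2$. The new part $M$ satisfies
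$$M\geq u_2d/\ell(\gamma)>\Delta+2u_1.$$
By Lemma \ref{purify}, the datum reduces to one of some degree $d'$, consisting of the $c_i$, of $\eta_3$, and of three partitions $\alpha',\beta',\gamma'$. By (\ref{parts}) and the counts in 1)--5), each of these three has at least $u_3/2-3u_2\geq V$ parts. Their total defect is at most $2d'$, so one of them has at least $d'/3$ parts. Fuse it with $\eta_3$; the result still has at least $V$ parts. We have reached a datum which is universal by Proposition \ref{pure} b).

\medskip
\noindent\emph{Second case: some heavy partition $\gamma$ has $t<u_3$ parts.}

By (\ref{RH}), the other heavy partitions have total defect at most $d-u_5$. Fuse them into one partition $\beta$. It has at least $u_5$ parts, so each of its $3u_4$ smallest parts is at most $2d/u_5$.

Put $\lambda=\eta_4*\eta_3$, and let $L$ be the part created by this fusion. It is the sum of the $u_3+1>t$ largest parts of $\eta_4$. Therefore, for every other part $e$ of $\lambda$,
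\begin{equation}\label{small}
t\leq te\leq L\leq v(\lambda)+1\leq2u_4.
\end{equation}
Let $q=v(\lambda)+1-t$, let $b_1,\dots,b_q$ be the $q$ smallest parts of $\beta$, and put
$$d_1=d-\sum b_i\geq d-4d/A,\qquad\nu=(d_1,b_1,\dots,b_q).$$

We claim that some rational function $W$ has datum $(\gamma,\lambda,\nu)$. It is enough to draw a connected bipartite graph on the sphere with black degrees $\nu$, white degrees $\lambda$ and face degrees $\gamma$, where the degree of a face is half the length of its boundary.

Join a black vertex $Q$ to a white vertex $Q'$ by $t$ parallel edges. This gives $t$ faces of degree $1$. We attach the following trees, completing the degree of each new black vertex by white leaves:
\begin{itemize}
\item at $Q'$, $L-t$ trees, each with one new black vertex;
\item at $Q$, for each part $e>1$ of $\lambda$ other than $L$, a white vertex joined to $e-1$ new black vertices;
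\item at $Q$, as many single white leaves as are needed to give it degree $d_1$.
\end{itemize}
There are exactly $q$ new black vertices, and we give them the degrees $b_i$. The vertex degrees are then $\nu$ and $\lambda$, and the trees have $d-t$ edges in all.

A tree with $k$ edges can be put in any face, and raises its degree by $k$. By (\ref{small}), each tree of the first two kinds satisfies
$$tk\leq2u_4\cdot2d/u_5\leq4d/A.$$
The number of single leaves is at least $d_1-t-v(\lambda)\geq d/2$. Place the trees of the first two kinds one at a time. At each step the $t$ faces together still lack at least $d/2\geq tk$ of their prescribed degrees, so one of them has room for the next tree. Then fill up the faces with the single leaves. This proves the claim.

Using $W$ and the tails $z^{b_i}$, we reduce the datum to one of degree $d_1$. It consists of $I_0$, $\eta_1$, $\eta_2$, $\eta_5$, the rest of $\beta$, and $(d_1)$. Apply Lemma \ref{purify} with $M=d_1$, using tails of kind A) with zeros given by the next $N$ smallest parts of $\beta$. Their total degree is at most $2Nd/u_5\leq d/A$. We get a datum of some degree $d_2$, consisting of the $c_i$, of $(d_2)$, and of three other partitions. These three have total defect $d_2+2g-1-V<d_2$, so they can be fused into one. The resulting datum is universal by Proposition \ref{pure} a).
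\end{proof}

\begin{remark}
The second case only needs $g\geq2$. So Theorem \ref{main} holds for all $g\geq2$ if some $\lambda_i$ has at most $g$ parts. By fusion, it also holds if the datum contains a family of total defect between $d-g$ and $d-1$, and at least $Cg$ other members. This includes the data made of $3$-cycles considered in \cite[section 5]{AP}, for $d\geq2Cg$.
\end{remark}

\begin{remark}
By Zariski's count, no datum with $r<3g$ is universal. The threshold for all surfaces is higher. On a hyperelliptic surface of genus $g\geq3$, every function of degree $g$ factors through the hyperelliptic map, whereas a simply branched function is indecomposable. So the datum of $4g-2$ transpositions in degree $g$ is not universal, and $C\geq4$. We do not know whether Theorem \ref{main} holds with $C=4$.
\end{remark}

\section{A technical result}

Lemma \ref{known} c) is a case of the theorem of Song, Wen and Zhang \cite{SWZ}, whose proof uses stable reduction in residue characteristic $p$. For completeness we give a direct argument for this case, also by reduction modulo $p$.

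\begin{proof}[Proof of Lemma \ref{known} c)]
Write the three partitions as $(m_{ij})_j$, for $i=1,2,3$, and put
$$P_i(z)=\prod_j(z-z_{ij})^{m_{ij}},\qquad z_{11}=0,\quad z_{21}=1,\quad z_{31}=-1.$$
The identity
$$P_3=\tau P_1+(1-\tau)P_2$$
is a system of $p$ equations in $p$ unknowns, namely $\tau$ and the other $z_{ij}$. Let $Z$ be the scheme over $\mathbb Z$ defined by these equations and by the open conditions $\tau(1-\tau)\neq0$ and $z_{ij}\neq z_{i'j'}$ for $i\neq i'$.

A point of $Z$ over an algebraically closed field gives a function $F=\tau P_1/P_3$ of degree $p$. Its fibres over $0,1,\infty$ are the zero divisors of $P_1,P_2,P_3$. They contain at most $p+2$ points, so they contribute at least $2p-2$ to the ramification. If $F$ is separable, the Riemann--Hurwitz formula then shows that the $z_{ij}$ are distinct, and that $F$ is tame and has no other branching. It is therefore enough to find a complex point of $Z$.

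In characteristic $p$ there is the point given by $z_{ij}=z_{i1}$ and $\tau=2$, since
$$(z+1)^p=2z^p-(z-1)^p.$$
It is the only point with $F$ inseparable, because an inseparable map of degree $p$ is injective. There are finitely many points over $\overline{\mathbb F}_p$ with $F$ separable. Indeed, there are finitely many tame coverings of degree $p$ branched over $0,1,\infty$ (see \cite[Expos\'e XIII]{SGA}), and we have fixed the coordinates of three points in the special fibres. So the fibre of $Z$ over $p$ has dimension $0$.

On the other hand, the local ring of $Z$ at our point is the quotient of a regular local ring of dimension $p+1$ by $p$ elements, so it has dimension at least $1$. Hence $p$ is not nilpotent in it. Thus $Z\otimes\mathbb Q$ is not empty, and $Z$ has a complex point.
\end{proof}

\end{document}
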